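\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximal generative complexity of Gray-Scott model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the resting Gray-Scott medium a local injection of the autocatalyst, a seed, grows into a pattern. The generative complexity of the medium is the morphological complexity of this pattern after binarisation. It has so far been estimated by numerical scans of the feeding and removal rates. We find its exact maximum over media, seeds and observation times by proving that \emph{every} binary image can be grown. In the plane, any prescribed image grows, with high contrast, from a seed supported in an arbitrarily small disc. On a lattice, one trajectory started from one node displays all binary images. Both results use weak diffusion and concentrated seeds. On a $256\times256$ array the Shannon entropy therefore exceeds $6.228$, against the reported record $3.728$ and the absolute bound $\ln 511<6.237$.
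\end{abstract}

\section{Introduction}

The Gray-Scott model~\cite{gray} describes a substrate $U$ and an autocatalyst $V$ in an open reactor. Its spots, stripes and waves were classified by Pearson~\cite{pearson} and Munafo~\cite{munafo}, and transitions between them were studied with Fisher information in~\cite{har}. Adamatzky~\cite{adam} measured its generative complexity, the diversity of patterns grown from a point-wise perturbation of the resting state. Among 8320 pairs of rates, $k\in[0.020,0.072]$ and $F\in[0.010,0.17]$, he found Shannon entropy up to $3.728$ and Simpson diversity up to $0.9653$. The leading patterns were made of wave-fragments and travelling localisations. We know of no higher values reported since.

A scan cannot tell which patterns a seed is able to produce. The closest results on this question concern systems designed for the purpose. Genetic networks with sufficiently many genes generate any spatio-temporal pattern~\cite{genieys}, and a three-component mechano-chemical medium prints any one-dimensional layered pattern~\cite{vakulenko}. One reactant is not enough: by the reflection argument of Jones~\cite{jones,rossi}, its concentration is non-increasing along every ray from the centre of a disc containing the seed, once the ray has left the disc.

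We show that the two reactants of the Gray-Scott model suffice for all two-dimensional images. We keep the resting state, the binarisation threshold and the measures of~\cite{adam}. We treat the diffusion coefficients, the seed and the observation time as free. All results are analytical.

\section{Gray-Scott model}

With $\kappa=F+k$ and $X=(u,v)$ the equations are
\begin{equation}\label{gs}
\begin{aligned}
\partial_tu&=D_u\nabla^2u+f_1(X),& f_1&=F(1-u)-uv^2,\\
\partial_tv&=D_v\nabla^2v+f_2(X),& f_2&=uv^2-\kappa v .
\end{aligned}
\end{equation}
We consider bounded solutions in the plane, and solutions on a rectangular lattice with the no-flux five-node operator $\nabla^2u_x=\sum_{y\sim x}(u_y-u_x)$. A \emph{seed} $v_0\ge0$ defines the initial condition $u=1$, $v=v_0$. Then $0\le u\le1$ and $v\ge0$ at all times.

The \emph{kinetics} is the system $X'=f(X)$. Its equilibria are the resting state $(1,0)$, which is a sink, and the points $X_\sigma=(\kappa/\sigma,\sigma)$ with $F\sigma=\kappa(F+\sigma^2)$. We use only rates for which the two roots $\sigma$ are real. Their product is $F$, and $v_+$ denotes the larger one. The Jacobian at $X_\sigma$ is
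\begin{equation}\label{jac}
J=\begin{pmatrix}-F-\sigma^2&-2\kappa\\ \sigma^2&\kappa\end{pmatrix},\qquad
\operatorname{tr}J=k-\sigma^2,\qquad \det J=\kappa(\sigma^2-F).
\end{equation}

A concentrated seed floods its surroundings with $V$, which then decays. To describe the decay we use a shifted time $\theta$ and put $\ell=e^{-\kappa\theta}$, $\cU=\ell^2u$, $\cV=v/\ell$. Then
\begin{equation}\label{resc}
\begin{aligned}
\partial_\theta\cU&=D_u\nabla^2\cU+\ell^2(F-\cU\cV^2)-(F+2\kappa)\cU,\\
\partial_\theta\cV&=D_v\nabla^2\cV+\ell^{-1}\cU\cV^2 .
\end{aligned}
\end{equation}
A prime on a function denotes its time derivative.

\begin{lemma}\label{orbit}
The kinetics has exactly one solution $\Gamma(\theta)$ with $\cU$ bounded and $\cV\to1$ as $\theta\to-\infty$. It is positive and depends continuously on the rates. It satisfies $u'>0>v'$ for as long as $v>v_+$.
\end{lemma}

\begin{proof}
Drop the diffusion terms in (\ref{resc}) and start at $\theta=-n$ from $(\cU,\cV)=(0,1)$. Then $\cV\ge1$, so $0\le\cU\le F$ and $1/\cV\ge1-F/(\kappa\ell)$. A subsequential limit as $n\to\infty$ gives $\Gamma$, with the same bounds.

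For two such solutions, let $e_1(\theta)$ and $e_2(\theta)$ be the suprema over $(-\infty,\theta]$ of the absolute differences of $\cU$ and of $\cV$. For very negative $\theta$ the first equation gives $e_1\le Ce_2$ and the second gives $e_2\le C\ell^{-1}(e_1+e_2)$. Hence both vanish. Uniqueness and the uniform bounds give continuous dependence.

Initially $uv<\kappa$, so $v'<0$. While this holds, integration of $u''=-(F+v^2)u'-2uvv'$ from $-\infty$ gives $u'>0$, that is, $u<F/(F+v^2)$. For $v>v_+$ we have $F/(F+v^2)<\kappa/v$, so both inequalities persist.
\end{proof}

It follows that the only solution with $\cU$ bounded and $\cV\to g>0$ is $\Gamma(\theta-\kappa^{-1}\ln g)$.

We locate $\Gamma$ by comparing it with curves $u=b(v)$. Since $f$ is affine in $u$, the deviation $z=u-b(v)$ satisfies, along the kinetics,
\begin{equation}\label{dev}
z'=-a(v)z+h(v),\qquad a=F+v^2(1+b_v),\qquad h=f_1(b,v)-b_vf_2(b,v).
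\end{equation}
Suppose that $b=O(v)$, that $b_v$ is bounded, and that $\liminf b_v>-1$ as $v\to\infty$. Then $a$ is of order $\ell^2$ on $\Gamma$ as $\theta\to-\infty$, and therefore
\begin{equation}\label{barrier}
z(\theta)=\int_{-\infty}^\theta\exp\Big(-\int_{t}^\theta a\Big)\,h\,dt\qquad\text{along }\Gamma .
\end{equation}

\section{Complexity measures}

As in~\cite{adam}, a cell of a $256\times256$ array has value 1 if $v>0.3$ there, and value 0 otherwise. Among the $254^2$ windows of size $3\times3$ in the array we discard those filled with zeros. Let $\nu_1,\dots,\nu_{511}$ be the frequencies of the non-zero blocks in the remaining windows. The Shannon entropy and the Simpson diversity are
\[
H=-\sum\nu_j\ln\nu_j\le\ln511,\qquad S=1-\sum\nu_j^2\le510/511 .
\]
(The formula printed in~\cite{adam} is $\sum\nu_j^2$, but the tabulated values are those of $S$.) The expressivity $E$ is $H$ divided by the proportion of cells with value 1. The Lempel-Ziv complexity $LZ$ of an array is its compressed size.

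\begin{lemma}\label{random}
Some array has $H>6.228$ and $S>0.998$.
\end{lemma}

\begin{proof}
Let $n=254^2$, and let $q_0,\dots,q_{511}$ be the frequencies of all blocks in all $n$ windows, with $q_0$ for the zero block. In a uniformly random array two distinct windows coincide with probability $2^{-9}$, because the nine equalities between cells form a forest. So $\sum q_j^2$ has mean at most $1/512+1/n$, and some array has $\sum(q_j-1/512)^2\le1/n$. For this array $q_0<0.006$. Since $\nu_j=q_j/(1-q_0)$, and the mean minimises a sum of squared deviations,
\[
\sum\nu_j^2=\frac1{511}+\sum\Big(\nu_j-\frac1{511}\Big)^2\le\frac1{511}+\frac1{n(1-q_0)^2}<0.001973 .
\]
By Jensen's inequality $H\ge-\ln\sum\nu_j^2>6.228$.
\end{proof}

\section{Rules with maximal generative complexity}

\begin{theorem}[Any image from a small disc]\label{plane}
There are constants $k_*\in(\frac3{64},\frac1{18})$, $F_*\in(\frac19,\frac9{64})$ and $\delta>1$ with the following property. Let $K_0,K_1\subset\mathbb R^2$ be disjoint compact sets, and let $r,t_*>0$. Then there is $c\in\mathbb R$ such that, for all sufficiently small $\eps>0$, the medium
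\[
D_u=\delta\eps,\qquad D_v=\eps,\qquad k=k_*-c\eps,\qquad F=F_*+c\eps
\]
has a smooth seed supported in $\{|x|<r\}$ whose solution satisfies
\[
v>\tfrac13\ \text{ on }K_1,\qquad v<0.01\ \text{ on }K_0
\]
throughout a time interval of length $t_*$. One value of $c$ serves any given finite family of pairs $(K_0,K_1)$.
\end{theorem}

The pair $(k_*,F_*)$ lies inside the rectangle scanned in~\cite{adam}. Divide a unit square centred at the origin into $256\times256$ pixels and remove an arbitrarily thin margin from each. For a given array, let $K_i$ be the union of the pixels with value $i$. Theorem~\ref{plane} gives one medium that grows all $2^{65536}$ arrays, each from a seed smaller than a pixel.

In Theorem~\ref{plane} the image is encoded in the profile of the seed. In the next theorem the seed has no profile, and the diffusion ratio is that of~\cite{adam}.

\begin{theorem}[All images from one node]\label{lattice}
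Take an $n_1\times n_2$ lattice, where $n_1$ is a power of $2$ and $n_2\ge7$ is prime, for example $256\times257$. Let $x_0$ be any node outside the middle one of the $n_2$ rows. For all sufficiently small $d>0$ there are $k\in(0.010,0.013)$, $F\in(0.005,0.006)$ and $M>0$ with the following property. If $D_u=2d$, $D_v=d$ and the seed equals $M$ at $x_0$ and $0$ elsewhere, then each of the $2^{n_1n_2}$ binary arrays is the binarised profile of the solution at some time. The solution converges to a uniform steady state.
\end{theorem}

Either theorem shows that the Gray-Scott model attains the maximum, over all arrays, of $H$, $S$, $E$, $LZ$ and every other function of the binarised profile. Table~\ref{tab} gives the values supplied by Lemma~\ref{random}.

\begin{table}[h]
\centering
\caption{Generative complexity on a $256\times256$ array.}\label{tab}
\begin{tabular}{c|ccc}
 & best in the scan of~\cite{adam} & attained here & bound for any array\\ \hline
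$H$ & $3.728$ & $>6.228$ & $<6.237$\\
$S$ & $0.9653$ & $>0.998$ & $<0.99805$
\end{tabular}
\end{table}

The mechanism behind Theorem~\ref{plane} is as follows. After the flood each point $x$ follows $\Gamma$ with a delay $\tau(x)$. We choose the rates so that $\Gamma$ ends at a saddle. Weak diffusion then decides on which side of the saddle the point leaves. As in the phase reduction of oscillatory media~\cite{kuramoto}, diffusion acts through two terms, $|\nabla\tau|^2$ and $\nabla^2\tau$. Their coefficients are integrals of Melnikov type~\cite{melnikov}. At the ratio $\delta$ the first coefficient vanishes, and a small seed can prescribe $\nabla^2\tau$ up to a constant.

\subsection{The rates and the diffusion ratio}

Delgado et al.~\cite{delgado} conjectured a curve of rates on which the orbit from infinity ends at the saddle. We need one such point, with an additional property. We use the standard theory of local invariant manifolds and their dependence on parameters~\cite{hps}.

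\begin{lemma}\label{conn}
There are $k_*\in(\frac3{64},\frac1{18})$, $F_*\in(\frac19,\frac9{64})$ and $\delta>1$ such that the following hold at these rates.
\begin{enumerate}
\item[(i)] $\Gamma$ converges, with $u'>0>v'$, to a saddle $X_\sigma$ with $\sigma>\frac13$ and unstable eigenvalue $\mu>0$. Together with the local stable manifold it forms a smooth graph $u=b(v)$ over $v>\sigma-\eta_0$, for some $\eta_0>0$.
\item[(ii)] In a neighbourhood $\mathcal O$ of $X_\sigma$, points with $u>b(v)$ are attracted to the sink $X_{v_+}$ and points with $u<b(v)$ to $(1,0)$.
\item[(iii)] Along $\Gamma$ put $p=-b_v$, $a=F+v^2(1-p)$ and $m(\theta)=\exp\int_0^\theta a$. Then
\begin{equation}\label{cancel}
\int_{\mathbb R}m\,(\delta u''+pv'')\,d\theta=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use $(F,\sigma)$ as parameters, with $\kappa=F\sigma/(F+\sigma^2)$. Consider the arc $\sigma=\sqrt F$, $\frac19\le F\le\frac9{64}$, on which the two roots merge. There $\kappa=\sqrt F/2$ and $X_\sigma=(\frac12,\sqrt F)$. The eigenvalues are $0$ and $k-F<0$, and the latter has eigenvector $(-2,1)$.

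Near this arc the local strong stable manifold of $X_\sigma$ is a graph $u=b_s(v)$ over $|v-\sigma|\le\eta_0$, with slope close to $-2$. It depends continuously, in $C^2$, on the parameters. Let $Q(F,\sigma)$ be the value of $u-b_s(v)$ when $\Gamma$ first reaches $v=\sigma+\eta_0$. By Lemma~\ref{orbit}, $Q$ is defined and continuous near the arc.

On the arc put $y=v/\sqrt F$, so that $u'=F(1-u(1+y^2))$ and $y'=\kappa y(2uy-1)$. At the two ends of the arc apply (\ref{dev}) to the following trial curves:
\begin{align*}
F=\tfrac19:&\quad b=\tfrac12y^{-4/3},& h&=Fb\,\big(2y^{4/3}+2y^{-1/3}-y^2-3\big);\\
F=\tfrac9{64}:&\quad b=\frac1{y^2+y},& h&=\frac{F(y-1)^2(3y+1)}{3y(y+1)^3}.
\end{align*}
The bracket in the first line vanishes at $y=1$ together with its derivative, and its second derivative is at most $-\frac29$ for $y\ge1$. So for $y>1$ we have $h<0$ in the first case and $h>0$ in the second.

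By (\ref{barrier}), $z$ has the sign of $h$ along $\Gamma$. Both curves pass through $X_\sigma$ with slope $b_v=-2$, so $a(\sigma)=0$. On the strong stable orbit with $v>\sigma$, therefore, $a$ is integrable and $z\to0$. Integrating (\ref{dev}) backwards from $+\infty$ shows that on this orbit $z$ has the sign of $-h$. Thus $Q<0$ at the first end of the arc and $Q>0$ at the second.

For all large $n$ the intermediate value theorem gives a zero of $Q$ with $\sigma=\sqrt F-1/n$. Pass to a subsequence converging to a zero in the interior of the arc. At each of these zeros, and at the limit, $\Gamma$ converges monotonically to $X_\sigma$. For large $n$ the stated bounds on $k$, $F$ and $\sigma$ hold, and $X_\sigma$ is a saddle by (\ref{jac}). We shall take $n$ sufficiently large. From now on $b$ denotes the graph in (i).

(ii) The equilibrium $X_{v_+}$, with $v_+=F/\sigma$, is a sink by (\ref{jac}). For large $n$ it lies with $X_\sigma$ on a one-dimensional local centre manifold. The arc between them is the unstable branch of $X_\sigma$ on which $v$ increases. The second row of (\ref{jac}) shows that the unstable direction has a larger slope $du/dv$ than the stable one, so this branch leaves on the side $u>b(v)$.

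The other branch enters the region $\{0<v<\sigma,\ uv<\kappa\}$, where $v$ decreases. It cannot leave, because $v'=0$ and $u'<0$ on $uv=\kappa$, $v<\sigma$. Hence it tends to $(1,0)$. Basins of sinks are open, so the local phase portrait of a saddle gives (ii).

(iii) Put $w=-v'>0$, so that $u'=pw$. Differentiating the kinetics gives
\[
w'=(2uv-\kappa-v^2p)w,\qquad p'=v^2p^2+(k-2uv-v^2)p+2uv,
\]
and from these
\begin{align}
a'&=(v^2-k-a)a-\kappa(v^2-F),\label{ric}\\
(mp'w)'&=2mw^2(1-p)(2vp-u).\label{curv}
\end{align}
As $\theta\to-\infty$ we have $0<p\le F/w\to0$, so $a\sim v^2$ and $m$ decays faster than any exponential. As $\theta\to+\infty$, $a\to-\mu$ exponentially, where $\mu=0$ at the limiting parameters. The integrals
\[
A=\int_{\mathbb R}m\,a\,u'\,d\theta,\qquad B=\int_{\mathbb R}m\,p'w\,d\theta
\]
therefore converge. We show that both are positive.

At the limiting parameters $v^2>F>k$ and $a\to0$. If $a\le0$ at some time, then by (\ref{ric}) $a$ decreases strictly ever after, which is impossible. So $a>0$ and $A>0$ at the limit. The estimates near $-\infty$ are uniform in $n$. There is also $c_0>0$ such that $u'\le Ce^{-2c_0\theta}$ and $|a|\le c_0$ for all large $\theta$ and $n$. Dominated convergence gives $A>0$ for large $n$.

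Next, $u^2v>0$ tends to $0$ at $-\infty$, and $(u^2v)'=uw(2vp-u)$. So $2vp-u>0$ at arbitrarily early times. At a zero of $2vp-u$ its derivative equals $pv(6v^2-2F-\kappa)$, which is positive because $v>\frac13$ and $2F+\kappa<\frac12$. Hence $2vp>u$ always. Also $p'=k>0$ whenever $p=1$, so $1-p$ changes sign exactly once, from positive to negative. By (\ref{curv}), $mp'w$ first increases and then decreases. It tends to $0$ at both ends, so it is positive and $B>0$.

Finally, $\delta u''+pv''=(\delta-1)u''+p'w$, and integration by parts gives $\int mu''=-A$. So (\ref{cancel}) holds with $\delta=1+B/A$.
\end{proof}

\subsection{Growing an image in the plane}

We prove Theorem~\ref{plane}. The objects $\Gamma,b,a,m,\mu,\sigma$ are those of Lemma~\ref{conn}. Note that $\kappa=k_*+F_*$ does not depend on $\eps$. Let $P_s$ be convolution with $(4\pi s)^{-1}e^{-|x|^2/4s}$. Let $\|\cdot\|_j$ be the largest supremum norm of a spatial derivative of order at most $j$. We use the standard interpolation and product inequalities
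\begin{equation}\label{interp}
\|\phi\|_i\le C_j\|\phi\|_0^{1-i/j}\|\phi\|_j^{i/j},\qquad
\|\phi_1\phi_2\|_j\le C_j\big(\|\phi_1\|_0\|\phi_2\|_j+\|\phi_1\|_j\|\phi_2\|_0\big).
\end{equation}
Constants $C$ are independent of $\eps$.

\paragraph{Step 1. The seed.}
Let $K_0\cup K_1\subset\{|x|\le R\}$. Choose a smooth $\psi$ with $\nabla^2\psi=-2$ on $K_1$ and $\nabla^2\psi=2$ on $K_0$, for instance the Newtonian potential of a suitable test function. Let $0\le\chi\le1$ be smooth, equal to $1$ for $|x|\le R+1$ and to $0$ for $|x|\ge R+2$. Take $\alpha\in(0,1)$ with $\alpha(R+2)<r$, and put
\[
\rho(x)=\chi(x/\alpha)\exp\Big(\psi(x/\alpha)-\frac{(1-\alpha)|x|^2}{4\alpha s}\Big).
\]
This function is supported in $\{|x|<r\}$. Completing the square, as in the classical Appell transformation, gives
\[
P_s\rho=\alpha\,e^{-(1-\alpha)|x|^2/4s}\,P_{s/\alpha}(\chi e^\psi).
\]
Hence $\nabla^2\ln P_s\rho+(1-\alpha)/s\to\nabla^2\psi$ uniformly on $|x|\le R$ as $s\to0$. Fix $s$ so that the error is less than $1$. Define
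\[
I_1=\int_{\mathbb R}m(1-u)\,d\theta>0,\qquad I_2=\frac{\delta-1}\kappa\int_{\mathbb R}mu'\,d\theta>0,\qquad c=-\frac{(1-\alpha)I_2}{sI_1},
\]
with the integrals taken along $\Gamma$. The same $R$, $\alpha$ and $s$, and so the same $c$, serve any finite family of pairs $(K_0,K_1)$.

Put $g=\chi P_s\rho+1-\chi$, $\tau=\kappa^{-1}\ln g$ and $\xi=cI_1-I_2\nabla^2\ln g$. These functions are bounded with all their derivatives, and
\begin{equation}\label{sign}
\xi>I_2\ \text{ on }K_1,\qquad \xi<-I_2\ \text{ on }K_0 .
\end{equation}
The seed is $v_0=e^{\kappa s/\eps}\rho$. Denote its solution by $(\hat u,\hat v)$ and put $\theta=t-s/\eps$.

\paragraph{Step 2. The flood.}
We use the comparison of heat kernels due to Martin and Pierre~\cite{martin}. Since $\delta>1$ and $\kappa>F$, on non-negative functions
\begin{equation}\label{kernel}
e^{-\kappa t}P_{\eps t}\le\delta\,\mathcal P_t,\qquad\text{where }\mathcal P_t=e^{-Ft}P_{\delta\eps t}.
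\end{equation}
Duhamel's formula for $1-\hat u$ gives $\int_0^t\mathcal P_{t-t'}(\hat u\hat v^2)\,dt'\le1$. Duhamel's formula for $\hat v$ then gives
\begin{equation}\label{flood}
\ell\,P_{s+\eps\theta}\rho\le\hat v\le\ell\,P_{s+\eps\theta}\rho+\delta .
\end{equation}
In particular the solution is global.

To obtain estimates uniform in $x$ we introduce an auxiliary solution $X=(u,v)$ of (\ref{gs}). It starts at $\theta=-T$, where $T=\eps^{-1/4}$, from
\[
\cU=0,\qquad \cV=g_\eps:=\chi P_{s-\eps T}\rho+1-\chi .
\]
Here $g_\eps\to g$ in every norm $\|\cdot\|_j$. The argument for (\ref{flood}) gives $C^{-1}\le\cV\le C+\delta/\ell$. The maximum principle in (\ref{resc}) then gives $0\le\cU\le C$. Steps 3--5 concern $X$, and Step 6 returns to $(\hat u,\hat v)$.

\paragraph{Step 3. Descent along $\Gamma$.}
Fix $\theta_1$. We claim that $\|\cU\|_j+\|\cV\|_j\le C$ on $[-T,\theta_1]$ for each $j$. Assume this for lower orders, and let $n_j(\theta)$ be the supremum of $\|\cV\|_j$ over $[-T,\theta]$. For a derivative $\partial^j$ of order $j$, (\ref{resc}) gives
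\[
(\partial_\theta-\delta\eps\nabla^2+\ell^2\cV^2+F+2\kappa)\,\partial^j\cU=\ell^2\,O(1+n_j).
\]
So $|\partial^j\cU|\le C(1+n_j)$ by the maximum principle, and then $(\partial_\theta-\eps\nabla^2)\partial^j\cV=\ell^{-1}O(1+n_j)$. Since $\ell^{-1}$ is integrable at $-\infty$, Gronwall's inequality proves the claim.

It follows that $|\cV-g_\eps|\le C(\eps T+1/\ell)$. Moreover, on bounded intervals of $\theta$, each $X(\cdot,x)$ solves the kinetics at $(k_*,F_*)$ up to $O(\eps)$. Take any sequence $\eps\to0$ and points $x_\eps$ for which $g(x_\eps)$ converges. The uniqueness in Lemma~\ref{orbit} identifies every subsequential limit of $X(\cdot,x_\eps)$. Thus
\begin{equation}\label{limit}
X(\theta,x)\to\Gamma(\theta-\tau(x)),
\end{equation}
uniformly in $x$ and locally uniformly in $\theta$. By (\ref{interp}) the convergence holds in every norm $\|\cdot\|_j$.

The graph of $b$ is invariant, so $h=0$ in (\ref{dev}). Hence $z=u-b(v)$ satisfies the exact equation
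\begin{equation}\label{zeq}
\partial_\theta z=-a(v)z+\eps q,\qquad q=\delta\nabla^2u-b_v(v)\nabla^2v+c(1-u).
\end{equation}
For very negative $\theta$ we have $a(v)\ge\ell^2/C$ and $|q|\le C\ell$. So the bounded initial value $z(-T)$ contributes $o(\eps)$ to $z(\theta_1)$, and dominated convergence applies to the forcing term. Using $\nabla^2\Gamma(\theta-\tau)=\Gamma''|\nabla\tau|^2-\Gamma'\nabla^2\tau$ and $pv'=-u'$, we obtain, uniformly in $x$,
\[
\lim_{\eps\to0}\frac{m(\theta_1-\tau)\,z(\theta_1,x)}\eps
=\int_{-\infty}^{\theta_1-\tau}m\big[(\delta u''+pv'')|\nabla\tau|^2-(\delta-1)u'\nabla^2\tau+c(1-u)\big]d\theta ,
\]
where the integrand is evaluated on $\Gamma$. By (\ref{cancel}) the right side tends to $\xi(x)$ as $\theta_1\to\infty$. Also $m(\theta)e^{\mu\theta}\to m_\infty>0$. Therefore $\zeta=e^{-\mu\theta}z/\eps$ satisfies, uniformly in $x$,
\begin{equation}\label{latent}
\lim_{\theta_1\to\infty}\lim_{\eps\to0}\zeta(\theta_1,x)=Z(x):=\xi(x)e^{-\mu\tau(x)}/m_\infty .
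\end{equation}
By (\ref{sign}) there is $c_1\in(0,1)$ with $Z\ge2c_1$ on $K_1$ and $Z\le-2c_1$ on $K_0$.

\paragraph{Step 4. Passage near the saddle.}
This passage lasts a time of order $\ln(1/\eps)$, and we must check that short waves do not destroy the image. Put $W=X-X_\sigma$. Apart from diffusion, $\partial_\theta W$ is the sum of $JW$, quadratic and cubic terms in $W$, and $(c\eps(1-u),0)$.

Let $\Lambda=\|J\|+2$, and fix an integer $j\ge\max(3,4\Lambda/\mu)$. The heat semigroup does not increase $\|\cdot\|_j$. By (\ref{interp}) and Gronwall's inequality there is $\eta_1>0$ such that $1+\|W\|_j$ grows at an exponential rate at most $\Lambda$ while $\|W\|_0\le\eta_1$. Decrease $\eta_1$ so that the closed $\eta_1$-ball about $X_\sigma$ lies in $\mathcal O$, and so that, for some $c_2>0$,
\[
(v-\sigma)f_2(b(v),v)\le-c_2(v-\sigma)^2\qquad\text{for }|v-\sigma|\le\eta_1 .
\]
By (\ref{limit}), $\|W(\theta_1)\|_j\le1$ if $\theta_1>0$ is large and $\eps$ is small. So, while $\|W\|_0\le\eta_1$,
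\begin{equation}\label{smooth}
\|W\|_j\le2e^{\Lambda\theta},\qquad \|W\|_2\le Ce^{\mu\theta/2},\qquad |q|\le Ce^{\mu\theta/2}.
\end{equation}

For a small $\eta>0$ define $\theta_2$ by $\eps e^{\mu\theta_2}=\eta$. In this step the constants $C$ are also independent of $\theta_1$ and $\eta$. Consider the maximal initial part of $[\theta_1,\theta_2]$ on which $\|W\|_0\le\eta_1$ and $\|\zeta\|_0\le\|Z\|_0+1$. On it the equation $\partial_\theta v=f_2(b(v),v)+v^2z+\eps\nabla^2v$ gives
\[
|v-\sigma|\le\|W(\theta_1)\|_0\,e^{-c_2(\theta-\theta_1)}+C\eps e^{\mu\theta}.
\]
Since $a(\sigma)=-\mu$, both $\|W\|_0$ and $\int_{\theta_1}^\theta|a(v)+\mu|$ are at most $C(\|W(\theta_1)\|_0+\eta)$. By (\ref{zeq}), $\partial_\theta\zeta=-(a+\mu)\zeta+e^{-\mu\theta}q$, so
\[
\|\zeta(\theta)-\zeta(\theta_1)\|_0\le C\big(\|W(\theta_1)\|_0+\eta+e^{-\mu\theta_1/2}\big).
\]
Choose $\eta$ small, $\theta_1$ large, and then $\eps$ small. With (\ref{latent}) these estimates give $\|W\|_0\le\eta_1/2$ and $\|\zeta-Z\|_0\le c_1$. Both assumed bounds are strictly improved, so the estimates hold up to $\theta_2$. In particular
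\[
z(\theta_2)\ge c_1\eta\ \text{ on }K_1,\qquad z(\theta_2)\le-c_1\eta\ \text{ on }K_0 .
\]

\paragraph{Step 5. The image appears.}
By Lemma~\ref{conn}(ii), the states $X(\theta_2,x)$ with $x\in K_1$ lie in a compact subset of the basin of $X_{v_+}$. Those with $x\in K_0$ lie in a compact subset of the basin of $(1,0)$. Neither subset depends on $\eps$. So there is $t_0$ such that, at all times after $t_0$, the kinetics started in these subsets has $v>\sigma$ and $v<0.005$ respectively.

On $[\theta_2,\theta_2+t_0+t_*]$ the solution $X$ is bounded, by Step 2. By (\ref{interp}), (\ref{smooth}) and Gronwall's inequality, $\|W\|_j\le Ce^{\Lambda\theta_2}$ there. Hence $\eps\|W\|_2\le C\eps e^{\mu\theta_2/2}=O(\sqrt\eps)$, and $X$ follows the kinetics with error $O(\sqrt\eps)$. On $[\theta_2+t_0,\theta_2+t_0+t_*]$ we thus have $v\ge\sigma-o(1)$ on $K_1$ and $v\le0.005+o(1)$ on $K_0$.

\paragraph{Step 6. Return to the seed.}
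Put $e_u=|\hat u-u|$, $e_v=|\hat v-v|$ and $\beta(\theta)=\|u(v+\hat v)\|_0$. Step 2 gives $\beta\le C\min(1,1/\ell)$. We have $\hat u\hat v^2-uv^2=\hat v^2(\hat u-u)+u(v+\hat v)(\hat v-v)$. Therefore, in the sense of distributions,
\[
(\partial_\theta-\delta\eps\nabla^2+F)e_u\le-\hat v^2e_u+\beta e_v,\qquad
(\partial_\theta-\eps\nabla^2+\kappa)e_v\le\hat v^2e_u+\beta e_v .
\]
Since $e_u\ge0$, the first inequality gives
\[
\int_{-T}^\theta\mathcal P_{\theta-t}(\hat v^2e_u)\,dt\le\mathcal P_{\theta+T}e_u(-T)+\int_{-T}^\theta\beta\,\mathcal P_{\theta-t}e_v\,dt .
\]
Write $e_0=(e_u+e_v)(-T)$. The second inequality and (\ref{kernel}) now give
\[
e_v(\theta)\le\delta\,\mathcal P_{\theta+T}e_0+2\delta\int_{-T}^\theta\beta\,\mathcal P_{\theta-t}e_v\,dt .
\]
Iteration yields $e_v(\theta)\le\delta\exp\big(2\delta\int_{-T}^\theta\beta\big)\,\mathcal P_{\theta+T}e_0$.

By (\ref{flood}), $e_0\le1+\delta$ for $|x|\le R+1$, and $e_0\le Ce^{\kappa T}$ everywhere. Let $|x|\le R$ and $0\le\theta\le\theta_2+t_0+t_*$. Since $\theta_2=O(\ln(1/\eps))$, the Gaussian tail bound gives
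\[
e_v\le\eps^{-C}\big(e^{-FT}+e^{\kappa T-1/(8\delta\eps T)}\big).
\]
This tends to $0$, because $T=\eps^{-1/4}$. As $\sigma>\frac13$, Step 5 completes the proof of Theorem~\ref{plane}.\qed

\subsection{Growing all images on a lattice}

We prove Theorem~\ref{lattice}. Now $\Gamma$ will end at a sink that lies on the threshold and has a double eigenvalue. Weak diffusion splits this eigenvalue into frequencies of order $\sqrt d$, but changes the damping only by $O(d)$. The spatial modes therefore rotate independently while they decay together.

\paragraph{Step 1. The rates.}
Let $\sigma=0.3$ and $\kappa=F\sigma/(F+\sigma^2)$, with $F\in[0.005,0.006]$. Then $v_+=\sigma$ and $0.010<k<0.013$. Put
\[
\beta=\tfrac12(F+\sigma^2+\kappa),\qquad \gamma=\tfrac12(\sigma^2-k)>0,\qquad \Phi(F)=2\kappa\sigma^2-\beta^2 .
\]
By (\ref{jac}), $(J+\gamma)^2=-\Phi\,\mathrm{Id}$. At $F=0.005$ we have $2\kappa\sigma^2<0.0029<\beta^2$. At $F=0.006$ we have $2\kappa\sigma^2>0.0033>\beta^2$. Let $F_0$ be the largest zero of $\Phi$ between these values.

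At $F=F_0$ let $p_0=\beta/\sigma^2\in(0.6,0.65)$. The line $b(v)=\kappa/\sigma-p_0(v-\sigma)$ follows the eigenvector of $J$. For this line, (\ref{dev}) has
\[
a=\gamma+(1-p_0)(v^2-\sigma^2),\qquad
h=(1-p_0)(v-\sigma)^2\big(2p_0\sigma-\kappa/\sigma+p_0(v-\sigma)\big).
\]
Since $\kappa/\sigma\le0.0625$, we have $h>0$ for $v>\sigma$. If $\Gamma$ reached $v=\sigma$ in finite time, (\ref{barrier}) would give $u>\kappa/\sigma$ there, whereas $u'\ge0$ gives $u\le\kappa/\sigma$. So $\Gamma$ converges monotonically to the sink $X_\sigma$, with $z>0$. As $z'\ge-az$ and $a-\gamma$ is integrable at $+\infty$,
\begin{equation}\label{nondeg}
z_\infty:=\liminf_{\theta\to\infty}e^{\gamma\theta}z(\theta)>0 .
\end{equation}

\paragraph{Step 2. The spectrum.}
Label the nodes by $0\le x_i<n_i$ and put $n=n_1n_2$. For $0\le j<n_1$ and $0\le l<n_2$, the eigenvalues and orthonormal eigenvectors of $-\nabla^2$ are
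\[
\lambda=4-2\cos\frac{\pi j}{n_1}-2\cos\frac{\pi l}{n_2},\qquad
e_\lambda(x)\propto\cos\frac{\pi j(2x_1+1)}{2n_1}\cos\frac{\pi l(2x_2+1)}{2n_2}.
\]
The first factor never vanishes, because $n_1$ is a power of 2. The second vanishes only if $2x_2+1=n_2$. So $e_\lambda(x_0)\ne0$ for every eigenvector.

The $n$ eigenvalues are distinct. Indeed, $\varpi=-e^{i\pi/n_2}$ is a primitive $n_2$-th root of unity. If $(j,l)$ and $(j',l')$ give the same eigenvalue, then
\[
(-1)^l(\varpi^l+\varpi^{-l})-(-1)^{l'}(\varpi^{l'}+\varpi^{-l'})
\]
lies in two cyclotomic fields of coprime orders, so it is rational. This relation involves at most five distinct powers of $\varpi$, and any $n_2-1\ge6$ distinct powers are linearly independent over $\mathbb Q$. Hence $l'=l$ or $l'=n_2-l$. In the second case the parities differ and the terms add instead of cancelling. So $l=l'$, and then $j=j'$.

Choose $\lambda_*>8$ so that the numbers $\sqrt{\lambda_*-\lambda}$ are linearly independent over $\mathbb Q$. All but countably many values will do. A non-trivial rational combination of these roots is analytic in $\lambda_*$, and it is not identically zero, because its derivative is unbounded near the largest $\lambda$ involved.

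For small $d$ let $F$ be the smallest solution above $F_0$ of $\Phi(F)=d\lambda_*\beta$. Then $F\to F_0$ as $d\to0$. On the mode $\lambda$, the linearisation of (\ref{gs}) at the uniform state $X_\sigma$ is $J_\lambda=J-d\lambda\operatorname{diag}(2,1)$. We have
\begin{equation}\label{rot}
e^{\theta J_\lambda}=e^{-(\gamma+3d\lambda/2)\theta}\Big(\cos(\omega_\lambda\theta)\,\mathrm{Id}+\frac{\sin(\omega_\lambda\theta)}{\omega_\lambda}
\begin{pmatrix}-\beta-d\lambda/2&-2\kappa\\ \sigma^2&\beta+d\lambda/2\end{pmatrix}\Big),
\end{equation}
where $\omega_\lambda^2=d\beta(\lambda_*-\lambda)-d^2\lambda^2/4$. Thus $\omega_\lambda/\sqrt d\to\Omega_\lambda:=\sqrt{\beta(F_0)(\lambda_*-\lambda)}$.

\paragraph{Step 3. The seed.}
Let $\gamma_0$ and $\kappa_0$ be the values at $F_0$, and put $g=e^{s\nabla^2}\mathbf 1_{x_0}>0$. As $s\to0$, the vector with entries $g_x^{\gamma_0/\kappa_0}$ tends to $\mathbf 1_{x_0}$. By Step 2 we can fix $s>0$ so that all its coefficients $c_\lambda$ in the basis $e_\lambda$ are non-zero. Take $M=e^{\kappa s/d}$ and $\theta=t-s/d$.

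By comparison, $v\ge L:=\ell\,e^{(s+d\theta)\nabla^2}\mathbf 1_{x_0}$. The sum $Y=\sum_x(u_x+v_x-L_x)$ starts at $n$ and satisfies $Y'\le F(n-Y)$. Hence $L\le v\le L+n$.

For any fixed $\theta_1$, it follows that $C^{-1}\le\cV\le C$ on $[-s/(2d),\theta_1]$. On this interval $u_x'\le F+8d-v_x^2u_x$ gives $\cU_x'\le\ell^2(C-\cU_x/C)$. Since $\cU\le\ell^2$ at the start of the interval, $\cU$ is uniformly bounded after the first unit of time. As $d\to0$, every subsequential limit at a node $x$ therefore solves the kinetics with $\cU$ bounded and $g_x\le\cV\le g_x+n/\ell$. By Lemma~\ref{orbit}, locally uniformly in $\theta$,
\begin{equation}\label{land}
X_x(\theta)\to\Gamma(\theta-\kappa_0^{-1}\ln g_x).
\end{equation}

\paragraph{Step 4. The images.}
The vector $W=(X_x-X_\sigma)_x$ satisfies $W'=\mathcal JW+N(W)$, where $\mathcal J=\bigoplus J_\lambda$ and $N(W)=O(|W|^2)$. By (\ref{rot}), uniformly in small $d$ and for $\theta\ge0$,
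\[
\|e^{\theta\mathcal J}\|\le C(1+\theta)e^{-\gamma\theta},\qquad \|e^{-\theta\mathcal J}\|\le C(1+\theta)e^{(\gamma+12d)\theta}.
\]
By (\ref{land}) and Step 1, $W$ is as small as we please at a fixed large time, for all small $d$. Gronwall's inequality then gives $|W(\theta)|\le Ce^{-0.9\gamma\theta}$ for $\theta\ge0$. This proves convergence to the uniform state. It also gives
\[
W(\theta)=e^{\theta\mathcal J}W_d^\infty+O(e^{-1.8\gamma\theta}),\qquad
W_d^\infty=W(0)+\int_0^\infty e^{-t\mathcal J}N(W(t))\,dt .
\]

By dominated convergence $W_d^\infty\to W_0^\infty$, the corresponding vector for the uncoupled limit (\ref{land}). At $F_0$ the row $(1,p_0)$ is a left eigenvector of $J$ with eigenvalue $-\gamma_0$, and $z=(1,p_0)(X-X_\sigma)$. So the lower limit in (\ref{nondeg}) is a finite limit, and
\[
(1,p_0)\,W^\infty_{0,x}=z_\infty\,g_x^{\gamma_0/\kappa_0}.
\]
The second row of the matrix in (\ref{rot}) tends to $\sigma^2(1,p_0)$. For fixed $\vartheta>0$ and $\theta=\vartheta/\sqrt d$ we conclude that
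\begin{equation}\label{final}
\lim_{d\to0}\sqrt d\,e^{\gamma\theta}\big(v_x(\theta)-0.3\big)
=\sigma^2z_\infty\sum_\lambda\frac{c_\lambda}{\Omega_\lambda}\sin(\Omega_\lambda\vartheta)\,e_\lambda(x).
\end{equation}

Kronecker's theorem states that a linear flow on a torus with rationally independent frequencies has dense forward orbits. So the vectors $(\sin\Omega_\lambda\vartheta)_\lambda$, $\vartheta>0$, are dense in $[-1,1]^n$. All $c_\lambda$ are non-zero, so the values of the right side of (\ref{final}) are dense in a neighbourhood of the origin of $\mathbb R^n$. In particular they meet every open orthant. Choose one $\vartheta$ for each of the $2^n$ orthants. For all small $d$, the vector $v-0.3$ lies in each of these orthants at the corresponding time. This proves Theorem~\ref{lattice}.\qed

\section{Discussion}

We found that growth from a localised seed places no restriction on the binarised patterns of the Gray-Scott model. Compared with~\cite{adam}, the best values of a finite scan are replaced by the exact optimum of every measure of the binarised profile. Compared with~\cite{genieys,vakulenko}, the medium is a standard one with two reactants, and it grows arbitrary two-dimensional images from a seed while being at rest everywhere else. By the argument of Jones~\cite{jones}, the number of reactants cannot be reduced.

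In~\cite{adam} the highest complexity is attributed to wave-fragments and travelling localisations. Our theorems show that maximal complexity can arise by other means. In Theorem~\ref{plane} the image develops in place, and the array then stays unchanged for any prescribed time. In Theorem~\ref{lattice} the images are superpositions of linear standing waves about a uniform state.

These results do not contradict the ranking in~\cite{adam}, which concerns a seed of unit height, fixed diffusion coefficients, a unit time step and a halting rule. We work in continuous time and do not quantify how weak the diffusion must be. Our seeds are exponentially large in $1/D_v$, and the perturbation covers the whole array before the image appears.

The two theorems have complementary limitations. In Theorem~\ref{plane} the contrast is of order one, and any threshold between $0.01$ and $1/3$ gives the same image. However, the seed is wide compared with the diffusion length, and we do not claim that $\delta=1+B/A$ equals 2. In Theorem~\ref{lattice} the seed is one node and the diffusion ratio is 2. However, the rates lie outside the scanned rectangle and are tuned to the threshold, and the contrast is exponentially small. It remains open whether every image can be grown with high contrast from a seed of bounded height.

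\end{document}
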